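\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Scale-free bounds for Gelfand-type problems]{Scale-free bounds for Gelfand-type problems in random walk spaces up to dimension nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gelfand-type problem
$$\left\{\begin{array}{ll}-\Delta_m u=\lambda f(u)&\hbox{in }\Omega,\\[4pt] u=0&\hbox{on }\partial_m\Omega.\end{array}\right.$$
Maz\'on, Molino and Toledo proved that it has a bounded extremal solution when $f$ is strictly convex and superlinear. Their bound blows up as the step $\e$ of the walk tends to zero. We consider walks on lattices and walks given by bounded convolution kernels, in a $C^1$ domain of $\R^N$. We prove that, for convex $f$ and $N\le9$, the extremal solutions are bounded independently of $\e$, and that this fails for every $N\ge10$. The bound follows from a H\"older estimate for stable solutions whose constant depends neither on $\e$ nor on the nonlinearity. Letting $\e\to0$, we find that the extremal solution of the classical problem is H\"older continuous in every bounded $C^1$ domain of dimension $N\le 9$.
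\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain. The local Gelfand-type problem, which has its origin in combustion theory, is
\begin{equation}\label{local}
\left\{\begin{array}{ll}-\Delta U=\Lambda f(U)&\hbox{in }\Omega,\\[4pt] U=0&\hbox{on }\partial\Omega,\end{array}\right.
\end{equation}
where $\Lambda\ge0$ and $f:[0,\infty)\to\R$ satisfies
\begin{equation}\label{Hf}
f\hbox{ is continuous and nondecreasing},\qquad f(0)>0,\qquad \lim_{s\to\infty}f(s)/s=\infty.
\end{equation}
Minimal classical solutions exist below a threshold $\Lambda^*$, and their limit as $\Lambda\uparrow\Lambda^*$ is the \emph{extremal solution} $U^*$ (see \cite{D}).

Whether $U^*$ is bounded depends on the dimension. For $f(s)=e^s$ it is unbounded in a ball if $N\ge10$ \cite{JL}, and bounded in smooth domains if $N\le9$ \cite{CR}. Answering a question of Brezis, Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} proved boundedness for $N\le 9$, every convex $f$ and every $C^3$ domain. They derived it from an estimate for stable solutions that does not depend on $f$. Erneta \cite{E} extended this to $C^{1,1}$ domains, which to our knowledge is the weakest smoothness treated so far. For the fractional Laplacian see \cite{CS}, and the recent preprint of Xiao \cite{X}, which gives interior estimates in the optimal dimensions.

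For operators of order zero, such as graph Laplacians and convolution operators with integrable kernel, the problem was studied by Maz\'on, Molino and Toledo \cite{MMT} in the setting of random walk spaces. They assume that there is a first eigenfunction bounded between two positive constants, and they construct the extremal parameter $\lambda^*$ and the stable minimal solutions. For strictly convex $f$ they obtain an extremal solution, which satisfies
\begin{equation}\label{old}
u^*\le\Theta(\lambda^*),\qquad \Theta(\lambda):=\max\{s\ge0:\lambda f(s)\le s\}.
\end{equation}
(Their notation for $\Theta$ is $g_2^{-1}$.) No dimension appears in \eqref{old}. However, if the steps of the walk have length of order $\e$, then $\lambda^*$ is of order $\e^2$ and $\Theta(\lambda^*)\to\infty$ as $\e\to0$. More recently, Guan \cite{G1,G2} proved nonexistence of entire stable solutions on graphs of polynomial growth for power and exponential nonlinearities, in the second case when the order of growth is less than $10$. We know of no estimate for such operators that is uniform in the scale and in the nonlinearity.

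The purpose of this paper is to prove one. Our main result, Theorem \ref{main}, states that on a lattice of mesh $\e$, in a $C^1$ domain of dimension $N\le9$, stable solutions satisfy
$$|u(x)-u(y)|\le C\,(|x-y|+\e)^\alpha\,\|u\|_{L^1},$$
with one constant $C$ for all $\e\le1$ and all nonnegative, nondecreasing, convex nonlinearities. For convolution kernels the estimate holds for the one-step average of $u$. As a consequence, in both cases \eqref{old} can be replaced by a bound independent of $\e$ (Theorem \ref{uniform}). Moreover, the extremal solutions converge uniformly to $U^*$, which is therefore H\"older continuous in $C^1$ domains (Theorem \ref{limit}). We also observe that, in any reversible random walk space, \eqref{old} needs neither convexity nor an eigenfunction (Theorem \ref{exist}).

For one fixed $f$, once $U^*$ is known to be a regular turning point, its approximation is a perturbation problem of the kind studied in \cite{BRR}. That approach gives no uniformity in $f$, and in $C^1$ domains it presupposes what we want to prove. The test functions $x\cdot\nabla u$ and $|\nabla u|$ of \cite{CFRS} are not available either, since there are no dilations and no chain rule. Instead we use the compactness method of Avellaneda and Lin \cite{AL}, and apply the estimate of \cite{CFRS} only in the limit. The difficulty is that the local equation has unbounded stable solutions of infinite energy whenever $N\ge3$ (see \cite{BV,C}), and these must be excluded as limits. This is done in Propositions \ref{energy} and \ref{compact}, which are the new ingredients.

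The last section contains two examples. They show that the restriction $N\le9$ is necessary, and that so is the averaging in the case of kernels.

\section{Preliminaries}

\subsection{Random walk spaces}
A reversible random walk space $[X,\mathcal B,m,\nu]$ consists of a measurable space with countably generated $\sigma$-field, a measurable family $(m_x)_{x\in X}$ of probability measures, and a $\sigma$-finite measure $\nu$ with $dm_x(y)d\nu(x)=dm_y(x)d\nu(y)$; see \cite{MST}. We write
$$Pw(x)=\int_X w\,dm_x,\qquad \Delta_m=P-I .$$
The $m$-boundary of a set $\Omega$ is $\partial_m\Omega=\{x\notin\Omega:m_x(\Omega)>0\}$.

In the next two examples $\mu$ is a symmetric probability measure on $\R^N$ with compact support, $\e>0$, and $m_x$ is the image of $\mu$ under $z\mapsto x+\e z$.

\begin{example}[Kernels]\label{exK}
Here $d\mu=J\,dz$ with $J$ bounded, $X=\R^N$, and $\nu$ is the Lebesgue measure. We put $[x]=x$. \hfill$\blacksquare$
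\end{example}

\begin{example}[Lattices]\label{exL}
Here the support of $\mu$ is finite and generates a lattice $\Gamma$ of rank $N$. The space $X$ is $\e\Gamma$, or a translate of it, viewed as a weighted graph. We fix a half-open fundamental parallelepiped $Y\ni0$ of $\Gamma$ and give each vertex the mass $|\e Y|$. For $x\in\R^N$, $[x]$ denotes the vertex with $x\in[x]+\e Y$. \hfill$\blacksquare$
\end{example}

In both cases we call a measurable function $w$ on $\R^N$ \emph{admissible} if $w(x)=w([x])$, and we identify functions on $X$ with admissible functions. For $D\subset\R^N$, the set $D\cap X$ then corresponds to $D^\e:=\{x:[x]\in D\}$. A linear change of variables preserves both examples and the class of $C^1$ domains, so we normalize
$$\int z_iz_j\,d\mu(z)=2\delta_{ij}.$$
We fix $\ell\ge2$ with $\operatorname{supp}\mu\subset B_{\ell/2}$ and $\operatorname{diam}Y<\ell/2$. Unless otherwise stated, constants depend only on $\mu$ (hence on $N$), and suprema and infima of functions are essential.

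\subsection{Nonlocal operators}
In these two examples, for functions on $\R^N$ that need not be admissible, put $Pw(x)=\int w(x+\e z)d\mu(z)$ and
$$L=\e^{-2}(P-I),\qquad E(w;A)=\frac1{2\e^2}\int_A\int (w(x+\e z)-w(x))^2d\mu(z)dx,\qquad E(w)=E(w;\R^N).$$
The operator $L$ is symmetric. For $\xi\in C_c^\infty(\R^N)$ we have $|L\xi|\le C\|D^2\xi\|_\infty$; also $L\xi\to\Delta\xi$ uniformly and $E(\xi)\to\int|\nabla\xi|^2$ as $\e\to0$. For admissible $w\ge0$,
\begin{equation}\label{one}
Pw(x)\le C\e^{-N}\int_{B_{\ell\e}(x)}w,\quad\hbox{and on lattices the same bound holds for }w(x).
\end{equation}
The $n$-fold convolution of $\mu$ has density, respectively point masses, at most $Cn^{-N/2}$ (\cite[Theorem 19.1]{BR}, \cite[P7.6]{Sp}). Hence, for the same $w$,
\begin{equation}\label{llt}
P^nw\le C(n\e^2)^{-N/2}\|w\|_{L^1(\R^N)}.
\end{equation}
The identity $(as-bt)^2=(a-b)(as^2-bt^2)+ab(s-t)^2$ gives, for $w,\eta$ bounded and $\eta$ compactly supported,
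\begin{equation}\label{id}
\begin{gathered}
E(w\eta)=-\int\eta^2wLw+\mathcal R(w,\eta),\\
\mathcal R(w,\eta):=\frac1{2\e^2}\iint w(x)w(x+\e z)\,(\eta(x+\e z)-\eta(x))^2d\mu(z)dx.
\end{gathered}
\end{equation}
The analogous formula holds in every reversible random walk space.

\begin{lemma}
There is $C_0\ge1$ such that, for $w$ bounded and admissible, $R>0$, $\rho\ge\e$ and $|h|\le\rho$,
\begin{gather}
\int_{B_R}|w(x+h)-w(x)|^2dx\le C\rho^2E(w;B_{R+C_0\rho}),\label{transl}\\
\int_{B_R}w^2\le C\rho^2E(w;B_{R+C_0\rho})+C\rho^{-N}\|w\|^2_{L^1(B_{R+\rho})}.\label{interp}
\end{gather}
\end{lemma}

\begin{proof}
Splitting $h$ into at most $C\rho/\e$ equal parts reduces \eqref{transl} to the case $\rho=\e$, $|h|\le c\e$. On a lattice, $\e^{-1}([x+h]-[x])$ lies in a fixed finite subset of $\Gamma$, each element of which is a sum of elements of $\operatorname{supp}\mu$; now use the triangle inequality. For a kernel, the weight $\min\{J(z),J(z-h/\e)\}$ has integral at least $1/2$ if $c$ is small. We integrate against it the inequality
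$$|w(x+h)-w(x)|^2\le2|w(x+h)-w(x+\e z)|^2+2|w(x+\e z)-w(x)|^2 .$$
To get \eqref{interp}, compare $w(x)$ with $\fint_{B_\rho(x)}w$ by means of \eqref{transl}.
\end{proof}

\subsection{Two results from the local theory}
A solution of $-\Delta w=g(w)$ is \emph{stable} if $\int g'(w)\xi^2\le\int|\nabla\xi|^2$ for all test functions $\xi$. The next theorem is \cite[Theorems 1.2 and 6.1]{CFRS}, in the form stated in \cite[Section 1]{C}.

\begin{theorem}\label{cfrs}
Let $N\le9$, and let $H$ be $\R^N$ or an open half-space with $0\in\partial H$. Let $g\in C^1(\R)$ be nonnegative, nondecreasing and convex. If $0\le w\in C^\infty(\overline{H\cap B_1})$ is a stable solution of $-\Delta w=g(w)$ in $H\cap B_1$ that vanishes on $\partial H\cap B_1$, then
$$\|w\|_{C^{\alpha_0}(\overline{H\cap B_{1/2}})}\le C\|w\|_{L^1(H\cap B_1)},$$
where $\alpha_0\in(0,1)$ and $C$ depend only on $N$.
\end{theorem}

The following absorption lemma is due to Simon \cite{Si}.

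\begin{lemma}\label{simon}
Let $\beta\ge0$ and $0<\theta\le1/2$. There are $\delta,C>0$, depending on $N,\beta,\theta$, with the following property. Let $\sigma\ge0$ be a finite function on the balls contained in $B_1$, subadditive under finite coverings. If
$$r^\beta\sigma(B_{\theta r}(y))\le\delta r^\beta\sigma(B_r(y))+A\quad\hbox{whenever }B_r(y)\subset B_1,$$
then $\sigma(B_{1/2})\le CA$.
\end{lemma}

\begin{proof}
Let $S<\infty$ be the supremum of $r^\beta\sigma(B_{r/2}(y))$ over $B_r(y)\subset B_1$. Cover $B_{r/2}(y)$ by a bounded number of balls $B_{\theta r/4}(y_j)$ centred in it, and apply the hypothesis to $B_{r/4}(y_j)$. Since $B_{r/2}(y_j)\subset B_1$, this gives $S\le C\delta S+CA$.
\end{proof}

\section{Scale-free bounds in random walk spaces}

\subsection{Assumptions on the spaces and auxiliary results}
Except in Subsection \ref{general}, we work in the spaces of Examples \ref{exK} and \ref{exL}, and $\Omega\subset\R^N$ is a bounded $C^1$ domain.

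\begin{definition}
An open set $D\subset\R^N$ is \emph{$\kappa$-flat} if there is a unit vector $e$ such that $p+\{y:y\cdot e>\kappa|y|\}\subset D$ for every $p\in\overline D$.
\end{definition}

Epigraphs of $\kappa$-Lipschitz functions are $\kappa$-flat, and so are $\R^N$ and $\emptyset$. Hence for each $\kappa>0$ there is $R_0\in(0,1]$ such that
\begin{equation}\label{chart}
\hbox{in every ball of radius $2R_0$, $\Omega$ coincides with a $\kappa$-flat set.}
\end{equation}

The first lemma is a local form of Kaplan's eigenfunction argument \cite{K}. What matters is that the conclusion carries no weight at the boundary.

\begin{lemma}\label{kaplan}
There are $\kappa_0\in(0,1/3)$ and $C_1\ge\ell$ with the following property. Let $D$ be $\kappa_0$-flat, $r\ge\e$ and $b\ge0$. If $u\ge0$ is bounded, vanishes outside $D^\e$, and satisfies $-Lu\ge r^{-2}(u-b)$ in $D^\e\cap B_{C_1r}(x)$, then
$$\int_{B_{\ell r}(x)}u\le Cbr^N .$$
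\end{lemma}

\begin{proof}
By scaling, $r=1$ and $\e\le1$. Write $\kappa=\kappa_0$ and
$$q_p(y)=(y-p)\cdot e-\kappa|y-p|-\kappa|y-p|^2 .$$
Fix $y$ with $q_p(y)\ge0$, so that $q_p(y)\le|y-p|\le1/\kappa$. Put $a=e-2\kappa(y-p)$. Then
$$1\ge|a|^2=1-4\kappa(q_p(y)+\kappa|y-p|)\ge1-4\kappa(1+q_p(y)),$$
and $q_p(y+\e z)-q_p(y)\ge\e(a\cdot z-\kappa\ell^2)$ for $z\in\operatorname{supp}\mu$. For $y\ne p$, the inequality $|\xi+h|\le|\xi|+(2\xi\cdot h+|h|^2)/(2|\xi|)$ gives $Lq_p(y)\ge-\kappa N/|y-p|-2\kappa N$.

Now $((s+h)^+)^2\ge s^2+2sh+(h^+)^2$ for $s\ge0$, and $\int((a\cdot z)^+)^2d\mu=|a|^2$. Therefore, with $C$ independent of $\kappa$,
$$L[(q_p^+)^2](y)\ge1-C\kappa(1+q_p(y))\ge\tfrac12-q_p(y)^2,$$
once $\kappa$ is fixed small enough.

Let $A=\overline D\cap\overline B_{2\ell}(x)$; if it is empty there is nothing to prove. Put $q=\max_{p\in A}q_p$, so that $q\ge0$ on $A$ and $\{q>0\}\subset D$. Using at each point a maximizing $p$, we obtain
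$$L[(q^+)^2]+(q^+)^2\ge\tfrac12\chi_{\{q\ge0\}}\quad\hbox{everywhere}.$$
Thus $\zeta(y)=(q^+([y]))^2$ satisfies $L\zeta+\zeta\ge\frac12\chi_{D^\e\cap B_\ell(x)}$. It vanishes outside $D^\e\cap B_{C_1}(x)$, where $C_1=3\ell+1/\kappa$. Consequently
\[\frac12\int_{B_\ell(x)}u\le\int u(L\zeta+\zeta)=\int\zeta(Lu+u)\le b\int\zeta\le Cb.\qedhere\]
\end{proof}

We also need the usual local bound for subharmonic functions. From now on $\e_0=1/(4\ell)$.

\begin{lemma}\label{sub}
Let $\e\le\e_0$. If $w\ge0$ is bounded and admissible and $w\le Pw$ in $B_1$, then $\sup_{B_{1/2}}w\le C\|w\|_{L^1(B_2)}$.
\end{lemma}

\begin{proof}
Let $B_r(y)\subset B_1$, $S=\sup_{B_r(y)}w$ and $0<\tau\le\e_0$. By Lemma \ref{simon} it suffices to prove
\begin{equation}\label{sub1}
\sup_{B_{r/4}(y)}w\le C\tau^2S+C(\tau r)^{-N}\|w\|_{L^1(B_2)} .
\end{equation}
If $\e>\tau r$, use \eqref{one}. Otherwise take $x_0\in B_{r/4}(y)$ and put
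$$W=\chi_{B_r(y)}\,(w-4Sr^{-2}|\cdot-x_0|^2)^+.$$
This function vanishes outside $B_{r/2}(x_0)$, and so $W\le PW+8NS\e^2r^{-2}$ in $\R^N$. Iterate this inequality $n=\lceil\tau^2r^2/\e^2\rceil$ times and apply \eqref{llt} to the admissible majorant $w\chi_{(B_{3/2})^\e}$ of $W$. This bounds $W$ by the right-hand side of \eqref{sub1}. Finally, $w\le W+4\tau^2S$ in $B_{\tau r}(x_0)$.
\end{proof}

\subsection{Gelfand-type problems}\label{general}
In this subsection $[X,\mathcal B,m,\nu]$ is any reversible random walk space and $0<\nu(\Omega)<\infty$. A \emph{solution} of
$$(P_\lambda)\qquad\qquad-\Delta_mu=\lambda f(u)\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial_m\Omega,$$
is a finite measurable $u\ge0$ that vanishes outside $\Omega$ and satisfies $u=Pu+\lambda f(u)$ a.e.\ in $\Omega$. We assume that
\begin{equation}\label{T}
\hbox{there is a bounded $\phi\ge0$ with $-\Delta_m\phi\ge1$ in $\Omega$.}
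\end{equation}
Then $(\chi_\Omega P)^n\chi_\Omega\le\|\phi\|_\infty/n$. Hence the linear Dirichlet problem is solvable, and the maximum principle holds, in the class of bounded functions. Put $\gamma_f=\max_{s\ge0}s/f(s)$. The function $\Theta$ of \eqref{old} is finite and nonincreasing on $(0,\gamma_f]$.

The next theorem is proved by monotone iteration, as in \cite{MMT}, but under weaker hypotheses.

\begin{theorem}\label{exist}
Assume \eqref{Hf} and \eqref{T}. There is $\lambda^*\in[\gamma_f/\|\phi\|_\infty,\gamma_f]$ such that $(P_\lambda)$, $\lambda\ge0$, has a solution if and only if $\lambda\le\lambda^*$. In that case it has a minimal solution $u_\lambda$, and $u_\lambda\le u^*:=u_{\lambda^*}\le\Theta(\lambda^*)$. If $f$ is $C^1$ and convex, each $u_\lambda$ is stable, that is,
$$\lambda\int_\Omega f'(u_\lambda)\xi^2d\nu\le-\int_\Omega\xi\Delta_m\xi\,d\nu\quad\hbox{for all bounded $\xi$ vanishing outside $\Omega$.}$$
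\end{theorem}

\begin{proof}
A solution with $\lambda>0$ satisfies $\lambda f(u)\le u$ in $\Omega$. Hence $\lambda\le\gamma_f$ and $u\le\Theta(\lambda)$. The sequence
\begin{equation}\label{iter}
u^0=0,\qquad u^{n+1}=\chi_\Omega\,(Pu^n+\lambda f(u^n))
\end{equation}
is nondecreasing in $n$ and in $\lambda$, and it lies below every nonnegative supersolution. If there is such a supersolution, the sequence converges to the minimal solution. If $s_0/f(s_0)=\gamma_f$, then $s_0\phi/\|\phi\|_\infty$ is a supersolution for $\lambda=\gamma_f/\|\phi\|_\infty$. So the parameters admitting a solution form an interval, whose supremum $\lambda^*$ lies in the stated range. As $\lambda\uparrow\lambda^*$, the functions $u_\lambda$ increase and stay below $\Theta(\lambda^*/2)$. Their limit is the minimal solution of $(P_{\lambda^*})$.

Let $f$ be $C^1$ and convex, and $\lambda<\lambda^*$. In $\Omega$, the function $w=u^*-u_\lambda$ satisfies $w\ge(\lambda^*-\lambda)f(0)$ and $-\Delta_mw\ge\lambda f'(u_\lambda)w$. Formula \eqref{id}, with $\eta=\xi/w$ in $\Omega$ and $\eta=0$ elsewhere, shows that $u_\lambda$ is stable. Now let $\lambda\uparrow\lambda^*$.
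\end{proof}

\begin{remark}
Condition \eqref{T} is necessary: if $u$ solves $(P_\lambda)$ with $\lambda>0$, take $\phi=u/(\lambda f(0))$. Under the hypotheses of \cite{MMT}, a multiple of the first eigenfunction satisfies \eqref{T}. \hfill$\blacksquare$
\end{remark}

\subsection{Stability}
We return to Examples \ref{exK} and \ref{exL}. Let $\mathcal C$ be the class of nonnegative, nondecreasing, convex functions in $C^1([0,\infty))$.

\begin{definition}\label{stable}
Let $g\in\mathcal C$, let $D$ be open, and let $B$ be a ball. A \emph{stable solution in $B$} for $(\e,D,g)$ is a bounded admissible $u\ge0$ on $\R^N$, vanishing outside $D^\e$, such that $-Lu=g(u)$ in $D^\e\cap B$ and
$$Q_u(\xi):=E(\xi)-\int g'(u)\xi^2\ge0\quad\hbox{for all bounded $\xi$ vanishing outside $D^\e\cap B$.}$$
If $D=\Omega$ and $B\supset\Omega^\e$, we speak of a \emph{stable solution in $\Omega$}.
\end{definition}

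A stable solution in $\Omega\cap X$ in the sense of Theorem \ref{exist} is of this kind, with $g=\e^{-2}\lambda f$. Indeed, on a lattice the inequality for non-admissible $\xi$ follows by applying the graph inequality to $\xi(\cdot+y)|_X$ and integrating over $y\in\e Y$. The definition is invariant under the change $u\mapsto au(x_0+r\,\cdot)$, $a,r>0$, which replaces $\e$ by $\e/r$.

To a stable solution $u$ we associate $v=\chi_{D^\e}Pu$. Then
\begin{equation}\label{basic}
u=v+\e^2\chi_{D^\e}g(u)\ge v\ \hbox{ in }B,\qquad g'(u)\le\e^{-2}\ \hbox{ in }D^\e\cap B .
\end{equation}
The second inequality follows from stability, because $E(\chi_A)\le\e^{-2}|A|$.

The following energy estimate holds in every dimension.

\begin{proposition}\label{energy}
Let $D$ be $\kappa_0$-flat and $\e\le\e_0$. Every stable solution in $B_{10}$ satisfies
$$E(v;B_4)+\int_{B_4}g(u)v\le C\|u\|_{L^1(B_{10})}^2 .$$
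\end{proposition}

\begin{proof}
Put $\sigma(A)=E(v;A)+\int_Ag(u)v$. We claim that, for every $\delta'>0$, stable solutions in $B_4$ with $\e\le\e_0$ satisfy
\begin{equation}\label{claim}
\sigma(B_{1/4})\le\delta'\sigma(B_4)+C_{\delta'}M^2,\qquad M:=\|u\|_{L^1(B_4)} .
\end{equation}
Assume this, and let $B_r(y)\subset B_8$. If $\e\le\e_0r/4$, scaling gives
$$r^{N+2}\sigma(B_{r/16}(y))\le\delta'r^{N+2}\sigma(B_r(y))+C_{\delta'}\|u\|_{L^1(B_{10})}^2 .$$
If $\e>\e_0r/4$ the same holds, since $\sigma(B_8)\le C\e^{-2}\int_{B_9}uv\le C\e^{-N-2}\|u\|^2_{L^1(B_{10})}$ by \eqref{basic} and \eqref{one}. Lemma \ref{simon} then proves the proposition. It remains to prove \eqref{claim}.

\emph{Step 1. Preliminary inequalities.} If $D^\e\cap B_1=\emptyset$, then $\sigma(B_{1/4})=0$. Otherwise, by flatness, $D^\e\cap B_3$ contains a ball of radius $1/4$. Testing the equation with a bump function supported there gives $g(0)\le CM$.

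For $0<\tau\le1/C_0$ we have
\begin{equation}\label{a}
\int_{B_2}uv\le C\tau^2\sigma(B_4)+C\tau^{-N}M^2 .
\end{equation}
For $\e\le\tau$ this follows from $uv=v^2+\e^2g(u)v$ and \eqref{interp}, and for $\e>\tau$ from \eqref{one}.

By \eqref{basic}, $-Lv=P(\chi_{D^\e}g(u))$ in $D^\e\cap B_3$. Take a cutoff $0\le\eta\le1$, equal to $1$ in $B_{1/2}$ and supported in $B_{3/4}$. Then
$$-\int\eta^2vLv=\int_{D^\e}g(u)P(\eta^2v)\le\int_{B_1}g(u)v,\qquad \mathcal R(v,\eta)\le C\int_{B_2}uv .$$
Hence, by \eqref{id},
\begin{equation}\label{b}
\sigma(B_{1/4})\le2\int_{B_1}g(u)v+C\int_{B_2}uv .
\end{equation}

Let $K=ug'(u)-g(u)$. By convexity $K\ge-g(0)$. Take now $\eta$ equal to $1$ in $B_1$ and supported in $B_{3/2}$. Then \eqref{id} gives $0\le Q_u(u\eta)=\mathcal R(u,\eta)-\int Ku\eta^2$, and so
\begin{equation}\label{c}
\int_{B_1}K^+u\le C\int_{B_2}uv+CM^2 .
\end{equation}

\emph{Step 2. Splitting the integral.} Let $\delta\in(0,1)$ be small. Where $K>\delta vg'(u)$ we have $g(u)v\le ug'(u)v\le\delta^{-1}Ku$. Where $g'(u)\le C_1^2$ we have $g(u)v\le g(0)v+C_1^2uv$. So, by \eqref{c},
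\begin{equation}\label{d}
\int_{B_1}g(u)v\le\int_Fg(u)v+\frac C\delta\Big(\int_{B_2}uv+M^2\Big),
\end{equation}
where
$$F=\{x\in B_1: v>0,\ K\le\delta vg'(u),\ g'(u)>C_1^2\}.$$

\emph{Step 3. The set $F$.} We show that on $F$ the function $v$ is much larger than its average at the scale $g'(u)^{-1/2}$. For $t\in2^{\mathbb Z}$ put
$$F_t=F\cap\{t\le v<2t\},\qquad v_t=\min\{(v-t/2)^+,t/2\}.$$
Suppose $|F_t|>0$, and define $r$ by $r^{-2}=\sup_{F_t}g'(u)$. By \eqref{basic}, $\e\le r\le1/C_1$. For $x\in F_t$ and all $s\ge0$, convexity gives
$$g(s)\ge g'(u(x))s-K(x)\ge g'(u(x))(s-2\delta t).$$
Hence $g(s)\ge r^{-2}(s-2\delta t)$ for all $s\ge0$, and Lemma \ref{kaplan} yields
\begin{equation}\label{small}
\int_{B_{\ell r}(x)}u\le C\delta tr^N\qquad\hbox{for all }x\in B_1 .
\end{equation}
Let $\rho=C_2\delta^{1/N}r$ with $C_2$ a large constant, and let $\delta$ be so small that $C_2\delta^{1/N}\le1/(2C_0)$. For $x\in F_t$, \eqref{small} has two consequences. First, $t\le v(x)\le C\delta t(r/\e)^N$ by \eqref{one}, so $\e\le\rho\le r/2$. Second, by Chebyshev's inequality, $v_t=0$ on at least half of $B_\rho(x)$, whereas $v_t(x)=t/2$. Therefore \eqref{transl} gives
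$$t^2|F_t|\le8\fint_{B_\rho}\int_{B_1}|v_t(x+h)-v_t(x)|^2dx\,dh\le C\delta^{2/N}r^2E(v_t;B_2).$$
On $F_t$ we have $g(u)\le g(0)+r^{-2}(v+\e^2g(u))$. As $\e\le r/2$, it follows that $g(u)\le2g(0)+2r^{-2}v$ there. Finally $\sum_t(v_t(x)-v_t(y))^2\le(v(x)-v(y))^2$, because the differences have the same sign and add up to $v(x)-v(y)$. Summing over $t$, we get
$$\int_Fg(u)v\le CM^2+C\delta^{2/N}E(v;B_2).$$
Combine this with \eqref{b}, \eqref{d} and \eqref{a}. Choosing first $\delta$ and then $\tau$ gives \eqref{claim}.
\end{proof}

The next result is a counterpart of the closedness and approximation results of \cite[Section 4]{CFRS}. From there we borrow the use of limit nonlinearities with values in $[0,\infty]$ and their approximation from below. We have no strong convergence of gradients, so the limit is identified by an argument in the spirit of Minty's monotonicity trick.

\begin{proposition}\label{compact}
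Let $N\le9$ and $\e_k\to0$. Let $u_k$ be stable solutions in $B_{10}$ for $(\e_k,D_k,g_k)$, with $\|u_k\|_{L^1(B_{10})}\le1$. Assume that either
\begin{itemize}
\item[(i)] $D_k=\R^N$ for all $k$, or
\item[(ii)] $0\in\partial D_k$ and $D_k$ is $\kappa_k$-flat, with $\kappa_k\to0$.
\end{itemize}
Then a subsequence converges in $L^1(B_{1/4})$ to a function $u$ with $\|u\|_{C^{\alpha_0}(\overline B_{1/4})}\le C$. In case {\rm(ii)}, $u(0)=0$.
\end{proposition}

\begin{proof}
We pass to subsequences freely, and $P$, $L$, $E$ refer to $\e_k$. In case (i) let $H=\R^N$. In case (ii) the directions of flatness converge to some $e$, and we let $H=\{y\cdot e>0\}$. For large $k$, the set $D_k^{\e_k}$ contains any given compact subset of $H$ and misses any given compact subset of $\R^N\setminus\overline H$. Put $O=H\cap B_3$. Fix $\eta\in C_c^\infty(B_{5/2})$ with $0\le\eta\le1$ and $\eta=1$ in $B_2$.

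\emph{Step 1. Convergence.} By Proposition \ref{energy}, \eqref{interp} and \eqref{transl}, the sequence $v_k$ is bounded in $L^2(B_{7/2})$, and $\|v_k(\cdot+h)-v_k\|_{L^2(B_{7/2})}\le C(|h|+\e_k)$ for small $h$. By the Kolmogorov--Riesz theorem, $v_k\to u$ in $L^2(B_3)$. The limit lies in $H^1(B_3)$ and vanishes outside $H$.

Testing the equation shows that $g_k(u_k)$ is bounded in $L^1_{\rm loc}(H\cap B_4)$. Hence $g_k(0)$ is bounded and $u_k-v_k\to0$ in $L^1_{\rm loc}(H\cap B_4)$. No mass concentrates on $\partial H$. Indeed, $\mu\{z\cdot e'>1/2\}\ge c>0$ for all unit vectors $e'$, so $P\chi_{D_k^{\e_k}}\ge c$ on $D_k^{\e_k}$ for large $k$. By the symmetry of $P$, for $A\subset B_3$,
$$c\int_Au_k\le\int_{A+B_{\ell\e_k}}v_k\le C|A+B_{\ell\e_k}|^{1/2},$$
and we apply this to thin strips around $\partial H$. Therefore $u_k\to u$ in $L^1(B_3)$ and a.e.

\emph{Step 2. The limit nonlinearity.} Extend $g_k$ to $(-\infty,0)$ by the constant $g_k(0)$. By Helly's theorem, $g_k\to g$ pointwise, with values in $[0,\infty]$. Let $T=\sup\{s:g(s)<\infty\}\in[0,\infty]$. On $(-\infty,T)$ the function $g$ is convex and the convergence is locally uniform. If $T<\infty$, redefine $g(T)=g(T-)$. Then $g(s)\le\liminf g_k(s_k)$ whenever $s_k\to s$. By Fatou's lemma, first for smooth $\xi$ and then by density,
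\begin{equation}\label{super}
\int_Og(u)\xi\le\int_O\nabla u\cdot\nabla\xi\qquad\hbox{for }0\le\xi\in H_0^1(O).
\end{equation}
In particular $u\le T$ and $g(u)u\eta^2\in L^1(O)$. If $T=0$ then $u=0$, so assume $T>0$.

Take $0<t_j\uparrow T$ with $t_j<T$. Let $\hat g_j$ equal $g$ on $(-\infty,t_j]$, and continue it affinely with the left derivative $g'_-(t_j)$ as slope. Put
$$f_j(s)=\int\hat g_j(s-\tau/j)\varrho(\tau)d\tau,$$
where $\varrho$ is a smooth probability density supported in $[1,2]$. Each $f_j$ is smooth, Lipschitz, nonnegative, nondecreasing and convex, and $f_j(s)\uparrow g(s)$ for real $s\le T$.

Let $0\le s_k\to s$, $a=\min\{s-1/j,t_j\}$ and $a<a'<\min\{s,T\}$. Then
$$f_j'(s)\le g'_-(a)\le\frac{g(a')-g(a)}{a'-a}\le\liminf_kg_k'(s_k).$$
So the stability of $u_k$ and Fatou's lemma give
\begin{equation}\label{limstab}
\int f_j'(u)\xi^2\le\int|\nabla\xi|^2\qquad\hbox{for }\xi\in C_c^\infty(O).
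\end{equation}

\emph{Step 3. A H\"older continuous minorant.} Let $V=H\cap B_1$. By \eqref{super}, monotone iteration starting from $0$ produces solutions of
$$-\Delta w_j=f_j(w_j)\ \hbox{ in }V,\qquad u-w_j\in H_0^1(V),\qquad 0\le w_j\le w_{j+1}\le u .$$
Since $f_j$ is smooth and Lipschitz, $w_j$ is smooth in $\overline H\cap B_1$. It vanishes on $\partial H\cap B_1$. It is stable by \eqref{limstab}, because $f_j'(w_j)\le f_j'(u)$. Theorem \ref{cfrs}, applied in $B_{1/2}$, shows that $w=\lim w_j$ satisfies $\|w\|_{C^{\alpha_0}(\overline{H\cap B_{1/4}})}\le C$ and vanishes on $\partial H\cap B_{1/4}$. It remains to prove that $z:=u-w$ is zero.

We have $\int_V\nabla w_j\cdot\nabla(u-w_j)=\int_Vf_j(w_j)(u-w_j)\ge0$, so $w_j$ is bounded in $H^1(V)$. Hence $0\le z\in H_0^1(V)$. Testing the equation of $w_j$ with $z$ and using $f_j(w_j)\uparrow g(w)$, we find
\begin{equation}\label{weq}
\int_Vg(w)z=\int_V\nabla w\cdot\nabla z .
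\end{equation}
Extend $z$ by zero, and put $w=u-z\in H^1(B_3)$.

\emph{Step 4. The minorant equals $u$.} Let $0<t<T$, and let $\psi$ be smooth with $0\le\psi\le t$. Put $Z_k=(u_k-\psi)^+$ and $Z=(u-\psi)^+$. At the points of $B_3$ where $Z_k>0$, convexity gives
$$-LZ_k\le g_k(u_k)+L\psi\le g_k'(u_k)Z_k+g_k(\psi)+L\psi .$$
Hence, by \eqref{id},
$$Q_{u_k}(Z_k\eta)\le\int(g_k(\psi)+L\psi)Z_k\eta^2+\mathcal R(Z_k,\eta).$$
Let $\Sigma=B_3\setminus B_1$, $a_k=\chi_\Sigma(v_k-\psi)^+$ and $b_k=\chi_\Sigma(u_k-v_k)$. Then $\chi_\Sigma Z_k\le a_k+b_k\le u_k$, and so
$$\mathcal R(Z_k,\eta)\le C\int(a_k+b_k)P(a_k+b_k)\le C\int a_k^2+C\e_k^2\int_\Sigma g_k(u_k)v_k\longrightarrow C\int_\Sigma Z^2,$$
by Step 1 and Proposition \ref{energy}.

Now let $0\le\zeta\in C_c^\infty(O)$. For large $k$ we may test stability with $Z_k\eta+\zeta$. Since $g_k'\ge0$,
$$0\le Q_{u_k}(Z_k\eta+\zeta)\le Q_{u_k}(Z_k\eta)-2\int Z_k\eta L\zeta+E(\zeta).$$
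Letting $k\to\infty$, we obtain
\begin{equation}\label{minty}
2\int Z\eta\Delta\zeta-\int|\nabla\zeta|^2\le\int g(\psi)Z\eta^2-\int\nabla\psi\cdot\nabla(Z\eta^2)+C\int_\Sigma Z^2 .
\end{equation}
By mollification, \eqref{minty} holds for all $\psi\in H^1(B_3)$ with $0\le\psi\le t$.

Take $\psi=\min\{w,t\}$ and let $t\uparrow T$. Since $w\le u\le T$, we have $\psi\to w$ and $Z\to z$ in $H^1(B_3)$. Also $g(\psi)Z\eta^2\le g(u)u\eta^2\in L^1$. By dominated convergence, \eqref{weq}, and $z=0$ in $\Sigma$, the right-hand side of \eqref{minty} tends to $0$. Thus $2\int z\Delta\zeta\le\int|\nabla\zeta|^2$. Replacing $\zeta$ by $\tau\zeta$ and letting $\tau\downarrow0$ gives $\int z\Delta\zeta\le0$.

So $z\ge0$ is superharmonic in the connected set $O$ and vanishes in $O\setminus\overline B_1$. By the strong maximum principle, $z=0$.
\end{proof}

We now fix $\alpha=\alpha_0/2$ and write $\omega(x,r)=\min_{c\in\R}\fint_{B_r(x)}|u-c|$.

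\begin{lemma}\label{decay}
Let $N\le9$. There are $\theta\in(0,1)$, $\e_1\in(0,\e_0]$ and $\kappa_1\in(0,\kappa_0]$ such that every stable solution in $B_r(x)$ with $\e\le\e_1r$ satisfies:
\begin{itemize}
\item[(i)] if $B_r(x)\subset D^\e$, then $\omega(x,\theta r)\le\theta^\alpha\omega(x,r)$;
\item[(ii)] if $x\in\partial D$ and $D$ is $\kappa_1$-flat, then $\fint_{B_{\theta r}(x)}u\le\theta^\alpha\fint_{B_r(x)}u$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that, for every sufficiently small $\theta$, each statement holds with suitable $\e_1$ and $\kappa_1$.

(ii) Otherwise there are counterexamples with $B_r(x)=B_{10}$, $\|u_k\|_{L^1(B_{10})}=1$ and $\e_k,\kappa_k\to0$. Their limit in Proposition \ref{compact} satisfies $\theta^\alpha/|B_{10}|\le\fint_{B_{10\theta}}u\le C\theta^{\alpha_0}$. This is false for small $\theta$.

(i) Take $B_r(x)=B_{48}$, let $c$ realize $\omega(0,48)$, and put $i=\inf_{B_{12}}u\ge0$. Lemma \ref{sub}, rescaled and applied to $(c-u)^+$, gives $c-i\le C\omega(0,48)$. Hence $\|(u-i)^+\|_{L^1(B_{10})}\le C\omega(0,48)$. The function $(u-i)^+$ is a stable solution in $B_{10}$ for $(\e,\R^N,g(i+\cdot))$. We conclude as before, using case (i) of Proposition \ref{compact} and the bound $\fint_{B_{48\theta}}|u-u(0)|\le C\theta^{\alpha_0}$ for the limit.
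\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $N\le9$, let $\mu$ be as in Example \ref{exK} or \ref{exL}, and let $\Omega\subset\R^N$ be a bounded $C^1$ domain. There are $\alpha=\alpha(N)>0$ and $C=C(\mu,\Omega)$ such that, for all $\e\in(0,1]$ and all $g\in\mathcal C$, every stable solution in $\Omega$ satisfies
\begin{equation}\label{holder}
\|Pu\|_{L^\infty}\le C\|u\|_{L^1},\qquad|Pu(x)-Pu(y)|\le C(|x-y|+\e)^\alpha\|u\|_{L^1}\quad(x,y\in\R^N).
\end{equation}
On lattices, \eqref{holder} also holds with $u$ in place of $Pu$.
\end{theorem}

\begin{proof}
Normalize $\|u\|_{L^1}=1$. By \eqref{one} we may assume that $\e$ is small in terms of $\mu$ and $\Omega$. Take $R_0$ from \eqref{chart} with $\kappa=\kappa_1$.

Let $x\in\partial\Omega$, and let $D$ be the flat set that coincides with $\Omega$ in $B_{2R_0}(x)$. Then $u\chi_{D^\e}$ is a stable solution in $B_{R_0}(x)$. Iterating Lemma \ref{decay}(ii), we get
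\begin{equation}\label{bdry}
\fint_{B_r(x)}u\le Cr^\alpha
\end{equation}
for $\e/\e_1\le r\le R_0$. With a larger $C$, this holds for all $r\ge\e$.

Next let $x\in\R^N$, $r\ge\e$ and $d=\operatorname{dist}(x,\partial\Omega)$. If $d\le2r/\e_1$, then \eqref{bdry} at a nearest boundary point gives $\omega(x,r)\le Cr^\alpha$. Otherwise $B_{d/2}(x)$ is either disjoint from $\Omega^\e$ or contained in it. In the first case $\omega(x,r)=0$. In the second case we start from $\omega(x,d/2)\le Cd^\alpha$ and iterate Lemma \ref{decay}(i) down to the radius $r/\e_1$. In all cases
$$\omega(x,r)\le Cr^\alpha\qquad\hbox{for }x\in\R^N,\ r\ge\e .$$

Put $\bar u(x)=\fint_{B_{\ell\e}(x)}u$. Comparing averages on balls with dyadic radii between $\ell\e$ and $2(|x-y|+\ell\e)$, as in Campanato's theorem, gives $|\bar u(x)-\bar u(y)|\le C(|x-y|+\e)^\alpha$. By \eqref{one} applied to $|u-\bar u(x)|$,
$$|Pu(x)-\bar u(x)|\le C\omega(x,\ell\e)\le C\e^\alpha,$$
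and on lattices also $|u(x)-\bar u(x)|\le C\e^\alpha$. This proves the second inequality in \eqref{holder}. The first follows, since $u$ and $Pu$ vanish outside a fixed ball.
\end{proof}

\subsection{The extremal solution}
Let $f\in C^1([0,\infty))$ be convex and satisfy \eqref{Hf}. We consider $(P_\lambda)$ in $\Omega\cap X$, for those $\e\in(0,1]$ for which this set is nonempty. If $\Omega+B_\ell\subset B_R$, then \eqref{T} holds with $\phi=(R^2-|x|^2)^+/(2N\e^2)$. So Theorem \ref{exist} provides an extremal parameter $\lambda^*_\e$ and a stable extremal solution $u^*_\e$, and
\begin{equation}\label{lower}
\Lambda_\e:=\e^{-2}\lambda_\e^*\ge c_1\gamma_f,\qquad c_1=c_1(\mu,\Omega)\in(0,1].
\end{equation}

\begin{theorem}\label{uniform}
Let $N\le9$. There are $c\in(0,1]$ and $C$, depending only on $\mu$ and $\Omega$, such that, with $S=C\,\Theta(c\gamma_f)$ and for all $\e$,
$$u_\e^*\le S\quad\hbox{on lattices},\qquad\qquad u_\e^*\le\Theta\big(S/f(2S)\big)\quad\hbox{for kernels}.$$
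For kernels, moreover, $u_\e^*\le2S$ as soon as $\lambda_\e^*f(2S)\le S$.
\end{theorem}

\begin{proof}
Take $R_0$ from \eqref{chart} with $\kappa=\kappa_0$. Put $r=R_0/C_1$, $c=c_1r^2$ and $b=\Theta(c\gamma_f)$. If $\e>r$, then $u_\e^*\le\Theta(\lambda_\e^*)\le b$ by \eqref{lower}. Let $\e\le r$. For $s>b$ we have $\Lambda_\e f(s)\ge r^{-2}c\gamma_ff(s)>r^{-2}s$. Hence $-Lu_\e^*\ge r^{-2}(u_\e^*-b)$ in $\Omega^\e$. Applying Lemma \ref{kaplan} in a bounded number of balls, we obtain in both cases
\begin{equation}\label{L1}
\|u_\e^*\|_{L^1}\le Cb .
\end{equation}
Theorem \ref{main} now gives $Pu_\e^*\le S$, and $u_\e^*\le S$ on lattices.

Suppose that $\lambda_\e^*f(2S)\le S$. The iterates \eqref{iter} satisfy $u^{n+1}\le S+\lambda_\e^*f(u^n)$, so $u^n\le2S$ by induction. Thus $u_\e^*\le2S\le\Theta(S/f(2S))$. In the opposite case, $u_\e^*\le\Theta(\lambda_\e^*)\le\Theta(S/f(2S))$.
\end{proof}

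\begin{remark}\label{order}
The proof of \eqref{L1} works in every dimension. Testing the equation with a bump function gives $\Lambda_\e f(0)\le C\|u_\e^*\|_{L^1}$ for small $\e$. Together with \eqref{lower}, this shows that $\lambda_\e^*$ is of order $\e^2$. So the bound \eqref{old} grows like $2\log(1/\e)$ for $f(s)=e^s$, and like $\e^{-2/(p-1)}$ for $f(s)=(1+s)^p$, $p>1$. \hfill$\blacksquare$
\end{remark}

A \emph{classical solution} of \eqref{local} is a nonnegative one in $C(\overline\Omega)\cap C^2(\Omega)$; we extend it by zero. Let $\Lambda^*$ be the supremum of the parameters for which one exists.

\begin{theorem}\label{limit}
Let $N\le9$, let $\Omega$ be a bounded $C^1$ domain, and let $f\in C^1([0,\infty))$ be convex and satisfy \eqref{Hf}. Then \eqref{local} has a minimal classical solution $U^*$ for $\Lambda=\Lambda^*$, and
$$\|U^*\|_{C^\alpha(\overline\Omega)}\le C\|U^*\|_{L^1(\Omega)},$$
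with $C$ independent of $f$. As $\e\to0$, $\e^{-2}\lambda_\e^*\to\Lambda^*$ and $u_\e^*\to U^*$ uniformly.
\end{theorem}

\begin{proof}
\emph{Step 1. Compactness.} Let $d(x)=\operatorname{dist}(x,\R^N\setminus\Omega)$, and let $u$ be a stable solution in $\Omega$. Since $\Omega$ is $C^1$, $Pu$ vanishes at some point within distance $d(x)+C\e$ of $x$. So \eqref{holder} gives
\begin{equation}\label{barrier}
Pu\le C(d+\e)^\alpha\|u\|_{L^1}.
\end{equation}
By Theorem \ref{uniform} and Remark \ref{order}, $u_\e^*-Pu_\e^*=O(\e^2)$ in $\Omega^\e$. Elsewhere this difference is $O(\e^\alpha)$ by \eqref{barrier}. By \eqref{holder} and the Arzel\`a--Ascoli argument, every sequence $\e\to0$ has a subsequence along which $\Lambda_\e\to\overline\Lambda>0$ and $u_\e^*\to\overline U$ uniformly. The limit satisfies the H\"older estimate and vanishes outside $\Omega$. Passing to the limit against test functions, we see that it is a stable classical solution for $\overline\Lambda$. Thus $\overline\Lambda\le\Lambda^*$.

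\emph{Step 2. $\overline\Lambda=\Lambda^*$.} Let $U$ be a classical solution for some $\Lambda>0$. Let $\varphi_\e$ and $\tau_\e$ solve $-L\varphi_\e=\Lambda f(U)$ and $-L\tau_\e=1$ in $\Omega\cap X$, and vanish elsewhere. The function $\tau_\e\le R^2/(2N)$ is a stable solution with $g\equiv1$. So \eqref{barrier} gives $0\le\varphi_\e\le C\tau_\e\le C(d+\e)^\alpha$.

For $s>0$, $L(\varphi_\e-U)\to0$ uniformly on $X\cap\{d>s\}$. By the maximum principle,
$$\limsup_{\e\to0}\,\sup_X|\varphi_\e-U|\le Cs^\alpha+\sup_{\{d\le s\}}U .$$
Hence $\varphi_\e\to U$ uniformly. If $0<\Lambda'<\Lambda$ and $\e$ is small, then $\Lambda f(U)\ge\Lambda'f(\varphi_\e)$. So $\varphi_\e$ is a supersolution of $(P_{\e^2\Lambda'})$, and $\Lambda_\e\ge\Lambda'$. This proves $\overline\Lambda\ge\Lambda^*$.

\emph{Step 3. $\overline U$ is minimal.} We use the classical argument (see \cite{BV,D}). Monotone iteration gives a minimal classical solution $U^*\le\overline U$ for $\Lambda^*$. Both functions lie in $H_0^1(\Omega)$. Suppose that the superharmonic function $z=\overline U-U^*$ is not zero. Then $z>0$ in $\Omega$, and
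$$\int|\nabla z|^2=\Lambda^*\int(f(\overline U)-f(U^*))z\le\Lambda^*\int f'(\overline U)z^2\le\int|\nabla z|^2 .$$
So $f$ is affine on each interval $(U^*(x),\overline U(x))$. As $\Omega$ is connected, these intervals cover $(0,\max\overline U)$, where therefore $f(s)=f(0)+\beta s$. Test $-\Delta z=\Lambda^*\beta z$ with $\overline U$, and the equation of $\overline U$ with $z$. This gives $f(0)\int z=0$, a contradiction. Thus $\overline U=U^*$, and the whole family converges.
\end{proof}

\section{The exponential function and a quadratic kernel. Examples}

The first example shows that Theorems \ref{main} and \ref{uniform} fail for every $\mu$ when $N\ge10$.

\begin{example}
Let $N\ge10$, $\Omega=B_1$ and $f(s)=e^s$. By \cite{JL}, $\Lambda^*=2(N-2)$, and the smooth minimal solutions $U_\Lambda$ of \eqref{local} increase to $-2\log|x|$. The norms $\|u_\e^*\|_{L^1}$ are bounded by Remark \ref{order}. We claim that nevertheless
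$$\|u_\e^*\|_{L^\infty}\ge\|Pu_\e^*\|_{L^\infty}\to\infty\qquad\hbox{as }\e\to0 .$$

Let $0<\Lambda<\Lambda^*$, $0<\theta<1$ and $0<\Lambda'<\theta^2\Lambda$. The function $U_\Lambda(\theta x)$ is smooth near $\overline B_1$, so it is a supersolution of $(P_{\e^2\Lambda'})$ for small $\e$. Hence $\liminf\Lambda_\e\ge\Lambda^*$.

Suppose that $Pu_\e^*\le S$ along a sequence $\e\to0$. Then $u_\e^*\le2S$ eventually, as in the proof of Theorem \ref{uniform}. By the convexity of the exponential, a weak-$*$ limit $U$ satisfies $0\le U\le2S$ and $-\Delta U\ge\Lambda^*e^U$ in distributions. A nonnegative superharmonic function dominates the Green potential of its Riesz measure. Monotone iteration therefore gives $U\ge U_\Lambda$ for all $\Lambda<\Lambda^*$. Thus $U\ge-2\log|x|$, a contradiction. \hfill$\blacksquare$
\end{example}

The second example shows that for kernels one cannot replace $Pu$ by $u$ in Theorem \ref{main}, even at a fixed scale.

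\begin{example}
Let $N\ge3$, $\e=1$ and $J(z)=(a-b|z|^2)^+$, with $a,b>0$ fixed by the normalizations. Let $\Omega=B_R$, with $4bR^2\le a$ and $a|\Omega|\le1/2$, and put $\beta=b/(4a|B_1|)$. For small $\rho>0$ define, in $\Omega$,
$$u(x)=c_\rho-b|x|^2+\beta\rho^{2-N}\big((1-|x|^2/\rho^2)^+\big)^2,$$
where $c_\rho$ is chosen so that $\int_\Omega u=1$. Extend $u$ by zero. Then $c_\rho\ge(1-O(\rho^2))/|\Omega|>a$, so $u>0$ in $\Omega$.

Since $u$ is even, $Pu(x)=a_\rho-b|x|^2$ in $\Omega$, with $a_\rho=a-b\int|y|^2u(y)dy<c_\rho$. Hence $u=\Phi(Pu)$ in $\Omega$, where
$$\Phi(s)=s+c_\rho-a_\rho+\beta\rho^{2-N}\Big(\Big(1+\frac{s-a_\rho}{b\rho^2}\Big)^+\Big)^2 .$$
The function $\Phi$ is $C^1$ and convex, with $\Phi'\ge1$ and $\Phi(s)>s$. So $g(s)=s-\Phi^{-1}(s)$ belongs to $\mathcal C$, and $-Lu=g(u)$ in $\Omega$. Moreover $a\int_\Omega\Phi'(Pu)\le a|\Omega|+2a\beta|B_1|/b\le1$. By the Cauchy--Schwarz inequality, for bounded $\xi$ vanishing outside $\Omega$,
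$$\int\xi P\xi\le a\Big(\int|\xi|\Big)^2\le\int\frac{\xi^2}{\Phi'(Pu)}=\int(1-g'(u))\xi^2 .$$
Thus $u$ is stable and $\|u\|_{L^1}=1$, while $\|u\|_{L^\infty}\ge\beta\rho^{2-N}\to\infty$ as $\rho\to0$. \hfill$\blacksquare$
\end{example}

\end{document}
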